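\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question}{Question}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\cc}{\mathcal{CC}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Free products from Heegaard splittings]{An elementary proof of the
free product theorem for Heegaard splittings and bridge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 57K30, 20E06}

\begin{abstract}
For a Heegaard splitting or a bridge decomposition $M=H_1\cup_S H_2$, let
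$G_j$ be the group of automorphisms of the curve complex of $S$ induced by
homeomorphisms of $H_j$ homotopic to the identity. Bowditch, Ohshika and Sakuma
showed that $G_1$ and $G_2$ generate their free product when the Hempel
distance exceeds a constant depending on $S$. We prove this by counting
intersections with two meridians. The proof needs neither hyperbolicity of the
curve complex, nor quasi-convexity of disc sets, nor acylindricity, and it gives
the constant $62$ for every $S$. We also give a short proof of the theorem of
Ohshika and Sakuma on open sets of pairwise non-homotopic curves, valid for
every Heegaard splitting of a closed hyperbolic $3$-manifold.
\end{abstract}
\maketitle

Let $M=H_1\cup_S H_2$ be either a Heegaard splitting of genus at least $2$ of a
closed orientable $3$-manifold, or a bridge decomposition of a link complement
with at least $2$ bridges. In the second case $H_j$ is the complement of a
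trivial tangle in a ball, and $S$ is a punctured sphere. By a \emph{curve} we
mean an essential simple closed curve in $S$, unoriented and up to isotopy. The
curves are the vertices of the curve complex $\cc(S)$, whose distance we denote
by $d$. (For the four-times punctured sphere we use the Farey graph.) If
$\Delta_j$ is the set of curves bounding discs in $H_j$, then
$d(\Delta_1,\Delta_2)$ is the \emph{Hempel distance} of the decomposition.

The self-homeomorphisms of $H_j$ which are homotopic to the identity, whether or
not they preserve orientation, induce a subgroup $G_j$ of $\aut(\cc(S))$. This
group contains the Dehn twists about the curves in $\Delta_j$, and it takes each
curve to a curve homotopic to it in $H_j$. These are the only properties of
$G_j$ that we use. Interest in $G=\langle G_1,G_2\rangle$ comes from a question
of Minsky \cite[Question 5.4]{Go}.

\begin{question}
For which splittings does every curve that is null-homotopic in $M$ belong to
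$G(\Delta_1\cup\Delta_2)$?
\end{question}

With this question in view, Ohshika and Sakuma \cite{OS} studied the structure
of $G$ and its action on the projective measured lamination space $\pml(S)$; see
\cite{KS} for later work in this direction. With Bowditch, they proved that
$G=G_1*G_2$ when the Hempel distance exceeds a constant depending on $S$
\cite[Theorem 2]{OS}. For Heegaard splittings of hyperbolic manifolds with
bounded combinatorics and large distance, they also found an open subset of
$\pml(S)$ whose curves are non-trivial and pairwise non-homotopic in $M$
\cite[Theorems 3 and 4]{OS}. We give elementary proofs of these results, in the
following stronger forms.
\begin{enumerate}
\item If the Hempel distance is greater than $62$, then $G=G_1*G_2$, whatever
the topological type of $S$ (Theorem \ref{free}).
\item The open set exists for every Heegaard splitting of a closed hyperbolic
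$3$-manifold, with no assumption on the distance or the combinatorics
(Theorem \ref{open}).
\end{enumerate}
The two proofs share only the short Lemma \ref{twist}. We do not treat the
result on iterated pseudo-Anosov maps \cite[Theorem 5]{OS}.

The shortest earlier proof of the free product theorem that we know is the
version of the original argument given by Bestvina and Fujiwara
\cite[Section 3]{BF}. Like the original, it deduces the theorem from the
hyperbolicity of $\cc(S)$ \cite{MM1}, the quasi-convexity of $\Delta_j$
\cite{MM2}, Bowditch's acylindricity theorem \cite{Bo}, and the absence of
torsion in $G_j$. The last property requires that orientation be preserved: the
reflection in the second factor of a handlebody $\Sigma\times[-1,1]$ is
homotopic to the identity. We use none of these four results. Beyond basic facts
about curves on hyperbolic surfaces, we need only Dehn's lemma, the existence of
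Schottky groups, and Hempel's inequality
\begin{equation}\label{hempel}
d(x,y)\le 2+2\log_2 i(x,y)\qquad\text{if } i(x,y)>0,
\end{equation}
where $i$ is the geometric intersection number. (See \cite[Lemma 2.1]{He}, and
\cite[Section 1]{Wa} for the statement allowing punctures.) The idea is to take
two meridians with the least intersection number and regard them as horizontal
and vertical directions on $S$. The pigeonhole principle shows that no curve is
both horizontal and vertical. The Jordan curve theorem shows that a curve which
is homotopic in $H_1$ to a different, vertical curve is horizontal. Ping-pong
then finishes the proof. For the second result, the model manifolds and pleated
surfaces of \cite{OS} are replaced by Dehn--Thurston coordinates and the
stability of quasi-geodesics in $\HH^3$.

Several ingredients are borrowed. Lemma \ref{short} is the exchange argument
behind Maskit's planarity theorem \cite{Mk}; see also \cite[Lemma 19.8]{KV}.
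The returning arcs in Lemma \ref{polygon} are the usual waves, as in \cite{Ms}.
The curves in Lemma \ref{meet} are variants of the bicorn curves of \cite{PS},
and Proposition \ref{cross} is in the spirit of Leininger's proof of Behrstock's
inequality (see \cite{Mn}). For ping-pong on sets of curves, see \cite{HT}.
Lemma \ref{pants} is an easy relative of the pants decomposition theorem of
Gallo, Kapovich and Marden \cite{GKM}, and the device of straightening curves by
spinning them about a pants decomposition is Thurston's.

\section{Decomposition of the group $\langle G_1,G_2\rangle$}

This section and the next are devoted to the main theorem.

\begin{theorem}\label{free}
If a Heegaard splitting or a bridge decomposition $M=H_1\cup_S H_2$ has Hempel
distance greater than $62$, then $\langle G_1,G_2\rangle=G_1*G_2$.
\end{theorem}

Give $S$ any complete hyperbolic metric of finite area, and represent curves by
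geodesics. A \emph{segment} is a geodesic segment in $\HH^2$ or its projection
to $S$, which need not be simple. Two segments \emph{cross} if they meet
transversely at a point interior to both.

Choose $\alpha\in\Delta_1$ and $\beta\in\Delta_2$ so that $N=i(\alpha,\beta)$ is
as small as possible, and put $r=\lceil N/128\rceil$. By \eqref{hempel} we have
$N>2^{30}$, and so
\[
56r\le N/2-2 .
\]
Let $\cA$ and $\cB$ be the sets of lines in $\HH^2$ lying over $\alpha$ and
$\beta$.

\begin{definition}
A \emph{row} is a segment which meets no line of $\cA$. Its \emph{size} is the
number of lines of $\cB$ that it meets. A segment $s$ is \emph{horizontal} if
there is a row $a$ such that at least $7r$ lines of $\cB$ meet both $s$ and $a$.
Exchanging $\cA$ and $\cB$, we define \emph{columns}, their sizes, and
\emph{vertical} segments. A curve is horizontal (resp.\ vertical) if a lift of
it to $\HH^2$ contains a horizontal (resp.\ vertical) segment.
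\end{definition}

A long segment in a line of $\cA$ can be pushed off slightly to give a row, so
$\alpha$ is horizontal. Likewise $\beta$ is vertical. The assumption on the
distance enters through the following proposition, which is proved in
Section \ref{sec:cross}.

\begin{proposition}\label{cross}
In $S$, every horizontal segment crosses every vertical segment. In particular,
no curve is both horizontal and vertical.
\end{proposition}

Let $\hat S\to S$ be the covering associated with the kernel of the surjection
from $\pi_1(S)$ to the free group $F=\pi_1(H_1)$. Realise $F$ as a Schottky
group uniformising the handlebody $H_1$. (For a bridge decomposition use the
exterior of the tangle, a handlebody whose boundary contains a copy of $S$.)
Then $\hat S$ is an $F$-invariant open subset of the domain of discontinuity in
the Riemann sphere. In particular $\hat S$ is planar. A loop around a puncture
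has infinite order in $F$, so every homotopically non-trivial loop in $\hat S$
is homotopic to a closed geodesic.

\begin{lemma}\label{short}
A closed geodesic in $S$, simple or not, which is null-homotopic in $H_1$
crosses $\beta$ at least $N$ times.
\end{lemma}

\begin{proof}
Define the weight of a segment or a closed geodesic to be the pair (number of
crossings with $\beta$, length), where an endpoint on $\beta$ counts as half a
crossing. Order weights lexicographically. Let $\gamma$ be the lightest closed
geodesic null-homotopic in $H_1$, and $\hat\gamma$ a lift of it to $\hat S$. A
loop in $\hat S$ made of one or two segments meeting transversely at their ends
is homotopically non-trivial, and straightening it lowers its weight. So every
such loop is heavier than $\gamma$. It follows that $\hat\gamma$ is simple.

If $\gamma$ crosses itself, then $\hat\gamma$ crosses one of its translates, and
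by planarity it does so at least twice. Two crossing points cut each of these
two closed geodesics into two arcs. The lighter arcs, one from each, form a loop
no heavier than $\gamma$, a contradiction. Thus $\gamma$ is a multiple of a
curve. As $F$ is torsion-free, this curve is null-homotopic in $H_1$, so it lies
in $\Delta_1$ by Dehn's lemma and crosses $\beta$ at least $N$ times.
\end{proof}

\begin{lemma}\label{polygon}
Let $\gamma$ be a loop made of at most four segments. If $\gamma$ is
null-homotopic in $H_1$ but not in $S$, then one of the segments is horizontal.
\end{lemma}

\begin{proof}
Regard $\gamma$ also as a covering transformation of $\HH^2$, and let $\gamma^*$
be its closed geodesic. Let $B_k$ $(k\in\ZZ)$ be the lines of $\cB$ crossing the
axis of $\gamma$, in order. Then $\gamma B_k=B_{k+\tau}$, where $\tau\ge N$ by
Lemma \ref{short}.

We claim that some row meets $56r$ consecutive lines $B_k$. If $\gamma^*$ does
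not cross $\alpha$, take a long segment of the axis, pushed off slightly if the
axis belongs to $\cA$. Otherwise lift $\gamma^*$ to a loop in $\hat S$. The
lifts of $\alpha$ to $\hat S$ are disjoint separating circles, so this loop has
a subarc $w$ with both ends on one lift $\hat\alpha$ and with interior disjoint
from all lifts. Join the ends of $w$ by an arc of $\hat\alpha$ whose interior
meets the preimage of $\beta$ at most $N/2$ times. The resulting loop is
homotopically non-trivial. By Lemma \ref{short}, the interior of $w$ therefore
meets the preimage of $\beta$ at least $N/2-2\ge56r$ times. This proves the
claim.

Lift the loop $\gamma$, traversed twice, to a path in $\HH^2$ from a point $o$
to $\gamma^2o$. Number the lines so that $o$ lies between $B_0$ and $B_1$. Then
the path meets $B_1,\dots,B_{2\tau}$. After moving the row by a power of
$\gamma$, its $56r$ lines are among these. The path consists of at most eight
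segments, so one of them meets $7r$ of those lines.
\end{proof}

\begin{proposition}\label{key}
Let $x$ and $y$ be distinct curves which are homotopic in $H_1$. If $x$ is
vertical, then $y$ is horizontal.
\end{proposition}

\begin{proof}
By Proposition \ref{cross}, a segment which does not cross $x$ is not
horizontal. Lemma \ref{polygon} then shows that every closed geodesic
null-homotopic in $H_1$ crosses $x$. Thus $\alpha$ crosses $x$, the curve $x$ is
non-trivial in $F$, and the fundamental group of each component of $S-x$ injects
into $F$.

Call the components of the preimage of $S-x$ in $\hat S$ \emph{regions}. Each
lift $\hat x$ of $x$ to $\hat S$ is an open arc joining the two fixed points of
its cyclic stabiliser. Since $x$ and $y$ generate conjugate subgroups of $F$,
there is a bijection $\hat x\mapsto\hat y$ from the lifts of $x$ to the lifts of
$y$ which preserves stabilisers, and hence endpoints. We claim that
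\emph{for some $\hat x$, the arc $\hat y$ meets the closure of a region adjacent
to $\hat x$.}

Suppose not. Then each $\hat x\cup\hat y$, together with its two endpoints, is a
Jordan curve which separates the two regions adjacent to $\hat x$. Follow a lift
of $\alpha$ once around. It crosses lifts $\hat x_1,\dots,\hat x_n$ of $x$,
indexed modulo $n$, and runs through a region $R_k$ between $\hat x_k$ and
$\hat x_{k+1}$. Let $C_k$ be the Jordan curve formed by $\hat x_k$ and
$\hat y_k$.

The curves $C_k$ and $C_{k+1}$ are disjoint. To see this, lift the arc of
$\alpha$ in $R_k$ to $\HH^2$, where it joins two distinct lines over $x$. Their
stabilisers do not commute and lie in the fundamental group of one component of
$S-x$, so their images in $F$ do not commute. As $F$ is a Schottky group,
$\hat x_k$ and $\hat x_{k+1}$ have no common endpoint. In particular they are
distinct, hence disjoint, and the same holds for $\hat y_k$ and $\hat y_{k+1}$.
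Finally, $\hat y_k$ and $\hat y_{k+1}$ miss $\hat x_k\cup\hat x_{k+1}$, which
lies in the closure of $R_k$.

Let $E_k$ be the closed disc bounded by $C_k$ which contains $R_{k-1}$ and not
$R_k$. Since $C_{k+1}$ misses $C_k$ and meets the closure of $R_k$, it misses
$E_k$. Since $E_k$ also meets the closure of $R_k$, it lies on the same side of
$C_{k+1}$ as $R_k$. Thus $E_k\subset\Int E_{k+1}$ for all $k$. Going once
around, we get $E_1\subset\Int E_1$, which is absurd. The claim follows.

Regions are covered by convex subsets of $\HH^2$. So the claim gives a segment
$\delta$, possibly a point, which joins some $\hat x$ to the corresponding
$\hat y$ without crossing any lift of $x$. As $\hat x$ and $\hat y$ have the
same stabiliser, the loop $x\,\delta\,y^{-1}\delta^{-1}$, with suitable
orientations, lifts to a loop in $\hat S$. It is not null-homotopic in $S$,
because $x\ne y$. By Lemma \ref{polygon} one of its sides is horizontal. Neither
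$x$ nor $\delta$ crosses $x$, so this side is $y$.
\end{proof}

It remains to deal with elements that fix a curve. Write $T_x$ for the Dehn
twist about $x$. Recall that if a curve $z$ crosses $x$, then the curves
$T_x^kz$ are distinct. As $|k|\to\infty$ they converge to $x$ in $\pml(S)$, and
suitable lifts of them to $\HH^2$ converge to a lift of $x$.

\begin{lemma}\label{twist}
Suppose that $g\in G$ fixes a curve $x$, and that for each curve $z$ crossing
$x$ it fixes $T_x^kz$ for all large $k$. Then $g=1$.
\end{lemma}

\begin{proof}
We have $T_x^kz=gT_x^kz=T_x^{\pm k}gz$, with a sign depending only on $g$. The
minus sign would give $gz=T_x^{2k}z$ for all large $k$, which is impossible. So
$g$ fixes every curve crossing $x$. If a curve $c$ does not cross $x$, choose
$z$ crossing both. The curves $T_c^kz$ cross $x$ and converge to $c$, so $g$
fixes $c$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free} assuming Proposition \ref{cross}]
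Let $X_1$ and $X_2$ be the sets of horizontal and of vertical curves. They are
non-empty and disjoint. Let $g\in G_1$ and $x\in X_2$. By Proposition \ref{key},
either $gx\in X_1$ or $gx=x$. Suppose that $gx=x$, and let $z$ cross $x$. For
large $k$, both $T_x^kz$ and $gT_x^kz=T_x^{\pm k}gz$ are vertical, since they
have lifts close to a lift of $x$. They are then equal by Proposition \ref{key},
and so $g=1$ by Lemma \ref{twist}.

Thus every non-trivial element of $G_1$ maps $X_2$ into $X_1$. By symmetry,
every non-trivial element of $G_2$ maps $X_1$ into $X_2$. Both groups are
infinite, so the ping-pong lemma gives $\langle G_1,G_2\rangle=G_1*G_2$.
\end{proof}

\section{Hempel's inequality and the crossing of segments}\label{sec:cross}

We first show that long rows and columns meet. Proposition \ref{cross} will
follow by applying this twice.

\begin{lemma}\label{meet}
In $S$, every row $a$ of size at least $r$ meets every column $b$ of size at
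least $r$.
\end{lemma}

\begin{proof}
List $r$ of the intersections of $a$ with $\beta$, with multiplicity, in their
cyclic order on $\beta$. The $r$ arcs spanned by three consecutive ones cover
$\beta$ twice. So one of these arcs, $\beta_0$, contains at most $2N/r\le2^8$
points of $\alpha$. We shall find a curve $c$ which runs at most twice along
each edge of the graph $K=a\cup\beta_0$.

Call a subgraph \emph{small} if it lies in a disc with at most one puncture. A
lift of $a$ meets three distinct lines of $\cB$ which are equivalent under the
image of $\pi_1(K)$, and one of these lines separates the other two. This is
impossible if the image is trivial or parabolic, since in the parabolic case the
lines are disjoint semicircles of equal radius in the upper half-plane. So $K$
is not small. Let $K_0$ be a minimal connected subgraph which is not small.
Deleting an edge of a cycle makes it small, so the image of $\pi_1(K_0)$ is
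generated by two elements. As $\pi_1(S)$ has rank at least $3$, the components
of $S-K_0$ are not all discs with at most one puncture. Hence some boundary
component $c$ of a regular neighbourhood of $K_0$ is essential.

In the same way we find an arc $\alpha_0\subset\alpha$ containing at most $2^8$
points of $\beta$, and a curve $c'$ running at most twice along each edge of
$K'=b\cup\alpha_0$. Recall that $a$ misses $\alpha$ and $b$ misses $\beta$. If
$a$ and $b$ were disjoint, we would have $K\cap K'=\beta_0\cap\alpha_0$, and so
\[
i(\alpha,c)\le2^9,\qquad i(c,c')\le2^{10},\qquad i(c',\beta)\le2^9 .
\]
By \eqref{hempel}, $d(\alpha,\beta)\le20+22+20=62$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{grid}
There are no $3r$ lines of $\cA$ and $3r$ lines of $\cB$ such that each of the
former crosses each of the latter.
\end{lemma}

\begin{proof}
Otherwise the four outermost lines bound a compact quadrilateral $Q$. Any line
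of $\cA\cup\cB$ entering $Q$ joins opposite sides, so these lines cut $Q$ into
quadrilaterals. Take a row $a\subset Q$ of size $r$ with more than $r$ of the
given lines of $\cA$ on each side of it.

Since $\chi(S)<0$, some component of $S-(\alpha\cup\beta)$ is not an unpunctured
quadrilateral. Pushing an arc of $\beta$ slightly towards this component, we get
a column $b$ of size exactly $r$ which passes through it. By Lemma \ref{meet},
some lift of $b$ meets $a$. This lift meets no line of $\cB$ and only $r$ lines
of $\cA$, so it stays in $Q$. Thus it passes only through quadrilaterals, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
Let $s$ be a horizontal segment and $s'$ a vertical segment in $\HH^2$. There is
a row $a$ of size $7r$ whose ends lie on lines $B_-,B_+\in\cB$ meeting $s$, and
a column $b$ of size $7r$ whose ends lie on lines $A_-,A_+\in\cA$ meeting $s'$.
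Apply Lemma \ref{meet} to the middle parts of size $r$ of $a$ and $b$. After
moving $b$ and $s'$ by a covering transformation, $a$ and $b$ meet at a point
$o$, and each of the four arms issuing from $o$ has size at least $3r$. No arm
of $a$ can contain an arm of $b$, or conversely, so $a$ crosses $b$.

Suppose that $A_+$ meets $B_+$. A line $B\in\cB$ meeting the arm from $o$ to
$B_+$ equals $B_+$ or separates $b$ from $B_+$, so $B$ meets $A_+$ as well as
$a$. A line $A\in\cA$ meeting the arm from $o$ to $A_+$ equals $A_+$ or
separates $a$ from $A_+$. Hence every such $A$ crosses every such $B$, contrary
to Lemma \ref{grid}. The same applies to the other choices of signs, so the four
lines $A_\pm$, $B_\pm$ are pairwise disjoint.

Each arm joins $o$ to one of these lines and misses the other three. So all four
lines bound one convex domain. Since $a$ crosses $b$, they occur around it in
the cyclic order $A_-,B_-,A_+,B_+$. Within this domain $s$ joins $B_-$ to $B_+$
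and $s'$ joins $A_-$ to $A_+$. Therefore $s$ crosses $s'$.
\end{proof}

The proof of Theorem \ref{free} is now complete.

\section{Non-homotopic curves}

In this section we make no assumption on the Hempel distance.

\begin{theorem}\label{open}
Let $M=H_1\cup_S H_2$ be any Heegaard splitting of a closed orientable
hyperbolic $3$-manifold. There is a non-empty open set $O\subset\pml(S)$ such
that no curve in $O$ is null-homotopic in $M$, and no two distinct curves in $O$
are homotopic in $M$. Moreover, $gO\cap O=\emptyset$ for every non-trivial
$g\in\langle G_1,G_2\rangle$.
\end{theorem}

The curves in $O$ will twist many times about a pants decomposition, and we
shall read their Dehn--Thurston coordinates from their closed geodesics in $M$.
Write $M=\HH^3/\Gamma$, and let $\rho\colon\pi_1(S)\to\Gamma$ be induced by the
inclusion. Recall that non-trivial elements of $\Gamma$ commute exactly when
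they have the same axis, and that distinct axes have no common endpoint.

\begin{lemma}\label{pants}
There is a pants decomposition of $S$ in which the fundamental group of every
pair of pants has non-abelian image in $\Gamma$.
\end{lemma}

\begin{proof}
The images $x_1,\dots,x_h$ of a basis of $\pi_1(H_1)$ generate $\Gamma$, so we
may assume that $x_1$ and $x_2$ do not commute. Put $w_j=x_1\cdots x_j$. For
$j=3,\dots,h$ in turn, replace $x_j$ by one of $x_j$, $x_jx_1$, $x_jx_2$ which
does not commute with $w_{j-1}$. This is possible because $w_{j-1}\ne1$ by the
previous step, so that $w_{j-1}$ cannot commute with both $x_1$ and $x_2$.

Every automorphism of $\pi_1(H_1)$ is induced by a homeomorphism. So we can
write $H_1=\Sigma\times[0,1]$, where $\Sigma$ is a disc with $h$ holes whose
standard generators map to $x_1,\dots,x_h$. Cut $\Sigma$ into pairs of pants
whose groups map onto $\langle w_{j-1},x_j\rangle$ for $j=2,\dots,h$. Since $S$
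is the double of $\Sigma$, doubling gives the required decomposition.
\end{proof}

Let $p_1,\dots,p_{3h-3}$ be the curves of this decomposition, each with an
orientation. They are non-trivial in $\Gamma$. Let $\cL$ be the set of axes of
the conjugates of the $\rho(p_i)$. Given $D>0$, define a \emph{chain} to be a
sequence $(A_k)_{k\in\ZZ}$ in $\cL$ whose consecutive terms are distinct and at
distance at most $D$. Its $k$-th \emph{side} $\sigma_k$ is the segment of $A_k$
from the point nearest to $A_{k-1}$ to the point nearest to $A_{k+1}$. Joining
consecutive sides by shortest segments gives the \emph{path} of the chain.

\begin{lemma}\label{chain}
For each $D$ there is $L>0$ with the following property. If all sides of a chain
are longer than $L$, then its path is a quasi-geodesic. Two such chains whose
paths have the same ordered pair of endpoints differ by a shift of the index.
\end{lemma}

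\begin{proof}
Up to the action of $\Gamma$, only finitely many pairs of distinct lines of
$\cL$ lie within any given distance of each other, and no such pair has a common
endpoint. This has two consequences. First, for each $R$ there is $b(R)$ such
that no segment of length $b(R)$ lies within $R$ of two distinct lines of $\cL$.
Second, the part of a path from the start of $\sigma_k$ to the end of
$\sigma_{k+1}$ is a quasi-geodesic with constants depending only on $\cL$ and
$D$.

In $\HH^3$, a path which is uniformly quasi-geodesic on a sufficiently large
scale is a quasi-geodesic with uniform constants, and it stays uniformly close
to a geodesic line \cite[Chapitre 3]{CDP}. So for large $L$ the path lies within
$R$ of the line $\lambda$ with the same endpoints, where $R$ is independent of
$L$. Put $b=b(R+D)$. If $L$ is large enough, the projections to $\lambda$ of the
initial points of the sides occur in order, and cut $\lambda$ into intervals
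$I_k$ longer than $2b$. By convexity $I_k$ lies within $R+D$ of $A_k$.

A second chain $(A'_j)$ with the same endpoints cuts $\lambda$ into intervals
$I'_j$. If $I_k\cap I'_j$ has length at least $b$, then $A_k=A'_j$. Since all
the intervals are longer than $2b$, each interval of either subdivision has such
an overlap with an interval of the other. It has only one, since consecutive
terms of a chain are distinct. The overlaps thus define an order-preserving
bijection of $\ZZ$, which is the required shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
We use Dehn--Thurston coordinates $(m_i,t_i)$, where $m_i$ is the intersection
number with $p_i$ and $t_i$ is the twist \cite[Sections 1.2 and 3.1]{PH}. They
give a homogeneous homeomorphism from the open subset of $\ml(S)$ where all
$m_i>0$ onto $(\RR_{>0}\times\RR)^{3h-3}$. They are defined by choosing a base
point on each $p_i$ and, in each pair of pants, three disjoint \emph{seams}
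joining the base points of different boundary components. For positive integers
$n_i$ to be chosen below, let $O$ be the non-empty open set where the $m_i$ are
positive, satisfy the strict triangle inequalities in every pair of pants, and
\[
n_i<t_i/m_i<n_i+1\qquad\text{for all }i.
\]
By the definition of the coordinates, a curve $x\in O$ is homotopic to a loop
which alternately follows a seam and winds around some $p_i$ while passing to
its other side. The number of times that each seam is used depends only on
$m=(m_1,\dots,m_{3h-3})$. Each of the $m_i$ passages across $p_i$, read from
left to right, winds $n_i$ or $n_i+1$ times, and these winding numbers add up to
$t_i$.

To each lift of a pants curve to $\HH^2$, assign the axis of the $\rho$-image of
its stabiliser. A lift of our loop passes a sequence of lifts of pants curves,
and so gives a sequence $(A_k)$ in $\cL$. The stabilisers of two lifts joined by
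a seam generate the group of a pair of pants, so $A_k\ne A_{k+1}$ by
Lemma \ref{pants}. The distance between these axes depends only on the seam.
Hence $(A_k)$ is a chain, for a constant $D$ independent of $x$ and of the
$n_i$. Let $L$ be given by Lemma \ref{chain}.

Next we compute the lengths of the sides. Fix a lift of $p_i$ and a lift of the
base point on it. Identify the corresponding axis with $\RR$ so that $\rho(p_i)$
acts by adding its translation length $\ell_i$. For an end $s$ of a seam on
$p_i$, lift the seam at this base point. Its other end determines another axis;
let $u(s)\in\RR$ be the point nearest to that axis. By equivariance, a passage
across $p_i$ with winding number $e$, from a seam end $s^-$ on the left to a
seam end $s^+$ on the right, gives a side of length
\begin{equation}\label{side}
|\,e\ell_i+u(s^+)-u(s^-)\,|.
\end{equation}
Let $C$ bound the finitely many numbers $|u(s)|$. Choose the $n_i$ so that the
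intervals
\[
W_i=[\,n_i\ell_i-2C,\ (n_i+1)\ell_i+2C\,]
\]
are pairwise disjoint and lie in $(L,\infty)$. Then a side comes from $p_i$
exactly when its length lies in $W_i$.

By Lemma \ref{chain} the path of the chain of $x$ is a quasi-geodesic, and
$\rho(x)$ shifts it forward by $\sum_i m_i>0$ sides. So $\rho(x)\ne1$, and the
path joins the repelling fixed point of $\rho(x)$ to the attracting one. By the
same lemma, the conjugacy class of $\rho(x)^{\pm1}$ determines the lengths of
the sides in one period of the chain. The number of these lengths lying in $W_i$
is $m_i$. By \eqref{side}, their sum is $t_i\ell_i$ plus a quantity depending
only on $m$. Thus the homotopy class of $x$ in $M$ determines all the $m_i$ and
$t_i$, and so it determines $x$ among the curves in $O$.

Finally, suppose that $g\in G$ and that the open set $U=O\cap g^{-1}O$ is not
empty. For a curve $c\in U$, the curves $c$ and $gc$ lie in $O$ and are
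homotopic in $M$, so $gc=c$. Curves are dense in $\pml(S)$, so $U$ contains a
curve $x$. It then contains $T_x^kz$ whenever $z$ crosses $x$ and $k$ is large.
By Lemma \ref{twist}, $g=1$.
\end{proof}

\end{document}
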